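\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Bt}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Fm}{\mathit{Fm}}
\newcommand{\conn}{\text{\copyright}}
\newcommand{\der}{\vdash}
\newcommand{\mder}{\vartriangleright}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\dom}{\mathsf{dom}}
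\newcommand{\exend}{\hfill$\triangle$}

\title{Characterizing finite non-deterministic semantics:\\
When are finitely many truth-values enough?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We characterize, in terms of the consequence relation alone, the logics over a finite signature that are given by a finite non-deterministic matrix. To each theory we attach a graph on the formulas, joining two of them when a valid inference can tell them apart at a single argument place. A logic without constants that has an implication or a disjunction is given by a finite non-deterministic matrix precisely when it is finitary, enjoys cancellation, and the graphs of its relatively maximal theories have bounded chromatic number. The analogous statement holds for all multiple-conclusion logics without constants. An iterated form of the colouring condition covers all the remaining Tarskian logics, and we show that the iteration cannot be omitted. We also determine which disjoint fibrings of two fragments of classical logic have a finite non-deterministic matrix, and which have a finite deterministic one. For finite signatures, these results answer two questions of Caleiro, Marcelino and Marcos.
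\end{abstract}

\section{Introduction}

\noindent
Whether a logic admits a semantics with finitely many truth-values ought to be visible in the inferences that it sanctions. For ordinary logical matrices this is well understood. Following the work of {\L}o\'s and Suszko~\cite{LS}, the logics of a single matrix were characterized through the \emph{cancellation} property by Shoesmith and Smiley~\cite{SS71} and by W\'ojcicki~\cite{Woj}. Caleiro, Marcelino and Rivieccio~\cite{finval} then proved that the matrix can be taken finite exactly when the logic is also locally tabular and finitely determined.

The non-deterministic matrices (Nmatrices) of Avron and Lev~\cite{AL} let a connective choose its value from a set. They give finite semantics to many logics that have no finite matrix (cf.~\cite{AZ}), and they underlie the known modular semantics for the combination of logics by \emph{fibring} (cf.~\cite{disjoint,modular}). Yet no description has been available of the logics that have a finite Nmatrix, the \emph{finitely-Nvalued} logics. Positive results come from exhibiting tables. Negative ones, such as those in~\cite{Avron07,charfib}, come from pigeonhole arguments in the tradition of Dugundji~\cite{Dug}, devised case by case.

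In their study of combined fragments of classical logic~\cite{CMM}, Caleiro, Marcelino and Marcos left two problems on this subject. One is to obtain, for finite-Nvaluedness, a counterpart of the results in~\cite{finval}. The other is to determine which combinations of two classical fragments are finitely-Nvalued without being finitely-valued. Later work showed that the deterministic theory is of little help here. Cancellation, local tabularity and finite determinedness may each fail for a finite Nmatrix~\cite[Rem.~2.5]{CMR}, where the lack of a characterization is recorded again. It is even undecidable whether two finite Nmatrices define the same logic~\cite{CFM}.

We solve both problems for finite signatures. In a matrix, two formulas with the same value can replace each other anywhere. In an Nmatrix they cannot, but a weaker principle survives: if $\alpha$ and~$\beta$ have the same value, then any \emph{one} compound formula with argument~$\beta$ may be made to behave as the corresponding formula with argument~$\alpha$. The pairs for which such a change destroys a given theory form a graph, defined from the consequence relation alone, and truth-values colour that graph. Our main result is a converse. In the absence of constants, a logic with an implication or a disjunction is finitely-Nvalued if and only if it is finitary, enjoys cancellation, and has finite chromatic number. All we ask of an implication is identity and \emph{modus ponens}, and with multiple conclusions no special connective is needed. For arbitrary Tarskian logics one requires instead that colourability persist under repeated changes. The difficulty in each case is that a colouring licenses only one change, after which a new and unrelated colouring must be chosen, whereas an Nmatrix must license all changes at once.

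Section~\ref{sec:prel} fixes the terminology. Section~\ref{sec:col} introduces the graphs and shows how to extract finite Nmatrices from their colourings. Section~\ref{sec:main} proves the characterization theorems and the classification of the fibred classical fragments. Section~\ref{sec:open} lists some further questions.

\section{Preliminaries}\label{sec:prel}

\noindent
We collect here the standard notions that we need, mostly in the notation of~\cite{CMM}, together with two elementary lemmas.

\subsection{Syntax}

All signatures $\Sigma$ in this paper are \emph{finite}. We write $\Fm$ for the set of $\Sigma$-formulas over a denumerable set $P$ of variables, $\sub(\Gamma)$ for the set of subformulas of~$\Gamma$, and $\varphi^\sigma$ for the image of $\varphi$ under a substitution~$\sigma$. Formulas outside $P$ are \emph{compound}. A \emph{constant} is a $0$-place connective. If $\Sigma$ is \emph{constant-free} then every formula contains a variable, so sets that share no variables share no subformulas. For $T\subseteq\Fm$ we put $\sigma^{-1}(T):=\{\varphi:\varphi^\sigma\in T\}$, and we write $[n]$ for $\{1,\dots,n\}$.

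\subsection{Logics}

A \emph{logic} $\cL=\tuple{\Sigma,\der}$ is a substitution-invariant Tarskian consequence relation on~$\Fm$. It is \emph{finitary} if $\Gamma\der\varphi$ implies $\Gamma_0\der\varphi$ for some finite $\Gamma_0\subseteq\Gamma$. A \emph{theory} is a set closed under~$\der$. Theories are closed under intersections and under inverse substitutions $T\mapsto\sigma^{-1}(T)$. A theory is \emph{relatively maximal} if, for some~$\varphi$, it is maximal among the theories omitting~$\varphi$. If $\cL$ is finitary and $\Gamma\not\der\varphi$ then, by Lindenbaum's lemma, $\Gamma$ extends to a theory that is maximal among those omitting~$\varphi$.

A set is \emph{non-trivial} if it does not entail every formula. We use \emph{cancellation} in its finite form: if $\Gamma\cup\{\varphi\}$ and $\Delta$ are finite and share no variables, and $\Delta$ is non-trivial, then $\Gamma\cup\Delta\der\varphi$ implies $\Gamma\der\varphi$.

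A $2$-place connective ${\to}\in\Sigma$ is an \emph{implication} if $\der p\to p$ and $p,\,p\to q\der q$. A $2$-place connective ${\vee}\in\Sigma$ is a \emph{disjunction} if, for all $\Gamma,\varphi,\psi,\xi$, we have $\Gamma,\varphi\vee\psi\der\xi$ exactly when both $\Gamma,\varphi\der\xi$ and $\Gamma,\psi\der\xi$.

\subsection{Nmatrices}

An \emph{Nmatrix} $\Mt=\tuple{V,D,\cdot_\Mt}$ consists of a non-empty set $V$ of values, a set $D\subseteq V$ of designated values, and a map $\conn_\Mt:V^k\to 2^V\setminus\{\varnothing\}$ for each $k$-place $\conn\in\Sigma$. It is a \emph{matrix} if these maps only return singletons. A \emph{valuation} is a map $v:\Fm\to V$ with
\[
v(\conn(\varphi_1,\dots,\varphi_k))\in\conn_\Mt(v(\varphi_1),\dots,v(\varphi_k)).
\]
It \emph{satisfies} the formulas in $T_v:=v^{-1}(D)$, and $\cK_\Mt$ denotes the family of all the sets~$T_v$. The Nmatrix is \emph{sound} for $\cL$ if every $T_v$ is a theory. It \emph{characterizes} $\cL$ if $\Gamma\der\varphi$ holds exactly when every $T_v$ including $\Gamma$ contains~$\varphi$. A logic is \emph{finitely-Nvalued} (resp.\ \emph{finitely-valued}) if it is characterized by a finite Nmatrix (resp.\ matrix).

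We use two facts from~\cite{AL}. First, a map that obeys the tables on a set closed under subformulas extends to a valuation. Second, the logic of a finite Nmatrix is finitary, also when multiple conclusions are allowed. Note moreover that a valuation composed with a substitution is a valuation.

\begin{lemma}\label{lem:easy}
If $\Mt$ characterizes $\cL$ then every relatively maximal theory belongs to~$\cK_\Mt$. If, in addition, $\Sigma$ is constant-free or $\Mt$ is a matrix, then $\cL$ enjoys cancellation.
\end{lemma}
\begin{proof}
If $T$ is maximal omitting $\varphi$, some theory $T_v$ includes $T$ and omits~$\varphi$, whence $T=T_v$. For cancellation, take a valuation refuting $\Gamma\der\varphi$ and one satisfying~$\Delta$. Glue their restrictions to $\sub(\Gamma\cup\{\varphi\})$ and $\sub(\Delta)$ or, for a matrix, their restrictions to the respective variables.
\end{proof}

\begin{lemma}\label{lem:single}
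Let $\cL$ be finitary and enjoy cancellation. Suppose that $\Mt_1,\dots,\Mt_s$ are finite and sound for~$\cL$, and that each invalid inference with finitely many premises is refuted in one of them. Then $\cL$ is finitely-Nvalued.
\end{lemma}
\begin{proof}
Let $I$ be the set of those $i$ for which every finite non-trivial set is satisfiable in~$\Mt_i$. Let $\Mt$ be the product of the $\Mt_i$ with $i\in I$, with componentwise tables, a tuple being designated when all its components are. Valuations over $\Mt$ are tuples of valuations, so $\Mt$ is sound.

Suppose $\Gamma\not\der\varphi$ with $\Gamma$ finite. For each $i\notin I$ pick a finite non-trivial $\Delta_i$ that is unsatisfiable in~$\Mt_i$, renamed so that these sets share no variables with each other or with $\Gamma\cup\{\varphi\}$. By cancellation, $\Gamma\cup\bigcup_{i\notin I}\Delta_i\not\der\varphi$. This inference is refuted in some~$\Mt_j$, and necessarily $j\in I$. Since $\Gamma$ is satisfiable in all the other factors, $\Mt$ refutes $\Gamma\der\varphi$. As $\cL$ and the logic of $\Mt$ are both finitary, they coincide.
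\end{proof}

\subsection{Classical fragments and their fibrings}\label{sec:classical}

For a signature $\Sigma$ of Boolean connectives, $\cB_\Sigma$ is the logic of their two-valued matrix. A Boolean connective is \emph{top-like} if it always returns~$1$, and \emph{truth-preserving} if it returns $1$ on $(1,\dots,1)$. We call $\Sigma$ \emph{conjunctive} if each of its connectives denotes a constant function or a conjunction of some of its arguments, and \emph{essentially unary} if each of its connectives depends on at most one argument. In either case we call $\Sigma$ \emph{tame}.

In Post's lattice~\cite{Post}, every clone that contains the constant~$1$, and is included neither in the clone of $\{\wedge,0,1\}$ nor in that of $\{\neg,0,1\}$, contains $\vee$ or~$\leftrightarrow$. Consequently:
\begin{itemize}
\item[(P)] If $\Sigma$ is not tame, some $\Sigma$-formula $\mu(p,q,r)$ denotes $p\vee q$ or $p\leftrightarrow q$ when $r$ is set to~$1$.
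\end{itemize}

The \emph{fibring} $\cL_1\bullet\cL_2$ is the least logic over $\Sigma_1\cup\Sigma_2$ extending $\cL_1$ and~$\cL_2$. Its theories are the sets closed under all substitution instances of the inferences of both logics. An Nmatrix is \emph{saturated} if every non-trivial theory of its logic has the form~$T_v$. Let $\Mt_1,\Mt_2$ be Nmatrices over disjoint signatures. Their \emph{strict product} has as values the pairs whose components are both designated or both undesignated, and it designates the former. A connective of $\Sigma_i$ may return any such pair whose $i$-th component obeys the table of~$\Mt_i$. By~\cite{disjoint}, the strict product is always sound for the fibring of the two logics, and it characterizes that fibring when $\Mt_1$ and $\Mt_2$ are saturated.

\section{Colouring formulas}\label{sec:col}

\noindent
We first isolate the trace that a finite Nmatrix leaves on its theories, and then show that a finite Nmatrix can be recovered from that trace.

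\subsection{Discernibility}

A \emph{link} is an expression $c=\conn(\gamma_1,\dots,\gamma_{i-1},\Box,\gamma_{i+1},\dots,\gamma_k)$, that is, a connective with all its argument places but one filled by formulas. Filling the remaining place with $\alpha$ gives~$c(\alpha)$. For compound formulas $\delta$ and~$\varepsilon$, let $\varphi[\delta\mapsto\varepsilon]$ be the result of simultaneously replacing \emph{all} occurrences of $\delta$ in $\varphi$ by~$\varepsilon$, and let
\[
T_{\delta\mapsto\varepsilon}:=\{\varphi:\varphi[\delta\mapsto\varepsilon]\in T\}.
\]

\begin{definition}\label{def:graph}
Let $\cK$ be a family of sets of formulas and $T\in\cK$. The \emph{discernibility graph} $G_\cK(T)$ has the formulas as vertices, with $\alpha$ and $\beta$ adjacent if, for some link~$c$, at least one of $T_{c(\beta)\mapsto c(\alpha)}$ and $T_{c(\alpha)\mapsto c(\beta)}$ lies outside~$\cK$. When $\cK$ is the family of all theories of~$\cL$, we write $G_\cL(T)$. The \emph{chromatic number} $\chi(\cL)$ is the supremum of the chromatic numbers of the graphs $G_\cL(T)$, for $T$ relatively maximal.
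\end{definition}

Thus $\alpha$ and $\beta$ are adjacent in $G_\cL(T)$ when some valid inference, after $c(\beta)$ is replaced by $c(\alpha)$ or vice versa, has its premises in $T$ and its conclusion outside~$T$. Colourings of graphs are always understood to give different colours to adjacent vertices.

\begin{definition}\label{def:stable}
A family $\cK$ is \emph{$n$-stable} if it is closed under inverse substitutions and $G_\cK(T)$ is $n$-colourable for every $T\in\cK$. A theory of $\cL$ is \emph{$n$-stable} if it belongs to some $n$-stable family of theories of~$\cL$.
\end{definition}

Enlarging $\cK$ can only delete edges. Hence the $n$-stable theories form the largest $n$-stable family of theories, and $G_\cL(T)$ is $n$-colourable for each of them. No relation is required between the colourings of different members of a stable family.

\begin{proposition}\label{prop:nec}
If $v$ is a valuation over $\Mt$, $v(\alpha)=v(\beta)$ and $c$ is a link, then $v'(\varphi):=v(\varphi[c(\beta)\mapsto c(\alpha)])$ defines a valuation. Consequently, if $\Mt$ has $n$ values then $\cK_\Mt$ is $n$-stable.
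\end{proposition}
\begin{proof}
At a compound formula other than $c(\beta)$ the replacement commutes with the head connective, so $v'$ obeys the table. The arguments of $c(\beta)$ are unaffected by the replacement and have the same values as those of~$c(\alpha)$, so the value $v'(c(\beta))=v(c(\alpha))$ is also allowed. As $T_{v'}=(T_v)_{c(\beta)\mapsto c(\alpha)}$, the map $v$ is a colouring of $G_{\cK_\Mt}(T_v)$.
\end{proof}

\begin{example}[With and without identity]\label{ex:imp}
Let $\to$ be an implication and $T$ a theory. If $\alpha\to\beta\notin T$ then $\alpha$ and $\beta$ are adjacent, as the link $\alpha\to\Box$ and the theorem $\alpha\to\alpha$ show. Suppose now that `$\alpha\to\beta\in T$ and $\beta\to\alpha\in T$' defines a congruence, as it does in intuitionistic logic. Replacements between congruent formulas leave $T$ unchanged, so the chromatic number of $G_\cL(T)$ is exactly the size of the Lindenbaum--Tarski algebra of~$T$.

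Consider instead the logic of \emph{modus ponens} alone, which has no finite matrix~\cite{CMR}. Its theories are the sets $T_v$ of the two-valued Nmatrix whose only constraint is $1\to 0=\{0\}$. Membership in $T$ is therefore a $2$-colouring of $G_\cL(T)$.\exend
\end{example}

\subsection{From colourings to Nmatrices}

The following converse of Prop.~\ref{prop:nec} is the core of the paper.

\begin{proposition}\label{prop:key}
Let $\Sigma$ be constant-free, with $u$ connectives of arity~$1$. Let $\cK$ be $n$-stable and $T\in\cK$. There is an Nmatrix $\Mt$ with at most $2^{1+n(u+1)}$ values such that $T\in\cK_\Mt$ and, for every $U\in\cK_\Mt$ and every finite $K\subseteq\Fm$, some $T'\in\cK$ satisfies $T'\cap K=U\cap K$.
\end{proposition}

In particular, if $\cK$ consists of theories of a finitary logic, then $\Mt$ is sound for that logic.

The values of $\Mt$ will be made of \emph{sets} of colours, a device familiar from the colouring of arc graphs (cf.~\cite{HE}). Fix $\cK$ and~$T$, and let
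\[
V:=\{0,1\}\times(2^{[n]})^{u+1},\qquad D:=\{1\}\times(2^{[n]})^{u+1}.
\]
Let $F$ be a finite set closed under subformulas. An \emph{encoding} of $F$ is a map $e:F\to V$ with $e^{-1}(D)=T\cap F$. An \emph{$e$-pattern} is a finite set $K$, closed under subformulas, together with a map $\rho:K\to F$ such that, for every $\conn(\varphi_1,\dots,\varphi_k)\in K$,
\begin{equation}\label{eq:pattern}
\rho(\conn(\varphi_1,\dots,\varphi_k))=\conn(a_1,\dots,a_k)\quad\text{for some $a_i$ with } e(a_i)=e(\rho(\varphi_i)).
\end{equation}
The pattern is \emph{realized} if $T'\cap K=\rho^{-1}(T)$ for some $T'\in\cK$. The encoding $e$ is \emph{good} if all $e$-patterns are realized.

\begin{lemma}\label{lem:good}
Every finite set $F$ closed under subformulas has a good encoding.
\end{lemma}
\begin{proof}
Suppose not, and choose an unrealized $e$-pattern for each member $e$ of the finite set $\cE$ of encodings of~$F$. We try to realize many copies of all these patterns at the same time, and show that, whichever colouring we are given, one of the copies can be advanced.

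\smallskip\noindent\emph{Blocks and groups.}
Let $r\geq1$ bound the arities in~$\Sigma$, and let $N:=r|\cE|+1$. For $g\in[N]$ and $e\in\cE$, let the \emph{block} $K_{g,e}$ be a renamed copy of the chosen $e$-pattern, in such a way that distinct blocks share no variables. The copies are still unrealized, since $\cK$ is closed under inverse substitutions. They are pairwise disjoint, since $\Sigma$ is constant-free. Let $K$ be their union, and $\rho:K\to F$ the union of their maps. The \emph{group} of a formula $\varphi\in K_{g,e}$ is $\gr(\varphi):=g$. Order each block linearly so that every formula comes after its proper subformulas.

\smallskip\noindent\emph{States.}
Consider pairs $(S,\eta)$ of the following kind. The set $S\subseteq K$ is closed under subformulas and includes $K\cap P$. The partial function $\eta$ takes values in~$F$, and is defined only on compound formulas all of whose arguments lie in~$S$. There are finitely many such pairs. Each determines a map $\ell:\Fm\to\Fm$ by $\ell(p):=\rho(p)$ for $p\in K\cap P$, $\ell(p):=p$ for the other variables, and, for $\varphi=\conn(\varphi_1,\dots,\varphi_k)$,
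\[
\ell(\varphi):=\begin{cases}
\eta(\varphi), & \text{if }\varphi\in\dom(\eta)\\
\conn(\ell(\varphi_1),\dots,\ell(\varphi_k)), & \text{otherwise.}
\end{cases}
\]
We call $(S,\eta)$ a \emph{state} if:
\begin{itemize}\setlength\itemsep{0pt}
\item[(S1)] $\ell^{-1}(T)\in\cK$;
\item[(S2)] $\ell$ agrees with $\rho$ on $S$;
\item[(S3)] if $\conn(\varphi_1,\dots,\varphi_k)\in\dom(\eta)\setminus S$ then $k\geq2$ and $\gr(\varphi_1)\leq\gr(\varphi_2)$.
\end{itemize}
The pair $(K\cap P,\varnothing)$ is a state, because its map $\ell$ is a substitution. In a state no block is included in~$S$, for otherwise (S1) and (S2) would show it to be realized. The first formula of a block that is not in $S$ is the \emph{current} formula of that block.

Call a compound formula \emph{pending} if it is not in $S$ but all its arguments are. Current formulas are pending, but pending formulas need not belong to~$K$. A pending formula $h$ is \emph{ready} if $\ell(h)=\rho(\delta)$, where $\delta$ is the current formula of the block that contains the first argument of~$h$.

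\smallskip\noindent\emph{Updating a state.}
Let $h,h'$ be pending, with $\ell(h)\in F$. Obtain $\eta'$ from $\eta$ by setting, or resetting, $\eta'(h'):=\ell(h)$, and let $\ell'$ be the associated map. Then
\begin{equation}\label{eq:update}
\ell'(\varphi)=\ell(\varphi[h'\mapsto h])\quad\text{for every }\varphi\in\Fm.
\end{equation}
This is clear if $\varphi=h'$ or if $h'$ does not occur in~$\varphi$. In the remaining case, both $\varphi$ and $\varphi[h'\mapsto h]$ have a proper subformula outside~$S$. So neither is in the domain of $\eta$ or~$\eta'$, and \eqref{eq:update} follows by induction from the same equation for the arguments of~$\varphi$. In particular, $\ell'$ agrees with $\ell$ on $S$ and on all pending formulas other than~$h'$, and
\begin{equation}\label{eq:updateT}
(\ell')^{-1}(T)=(\ell^{-1}(T))_{h'\mapsto h}.
\end{equation}

\smallskip\noindent\emph{Choosing a block.}
Take a state $(S,\eta)$ with $|S|$ as large as possible and, subject to that, with as many ready formulas as possible. Let $\col:\Fm\to[n]$ be a colouring of $G_\cK(\ell^{-1}(T))$. For $g\in[N]$, $a\in F$ and each $1$-place connective~$\flat$, put
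\begin{align*}
C_g(a)&:=\{\col(y):y\in S,\ \gr(y)=g,\ \rho(y)=a\},\\
C^\flat_g(a)&:=\{\col(y):y\in S,\ \gr(y)=g,\ \rho(y)=a,\ \flat y\notin S\}.
\end{align*}
Let $e_g(a)\in V$ list the bit recording whether $a\in T$, the set $C_g(a)$, and the $u$ sets $C^\flat_g(a)$. Then $e_g\in\cE$. By the choice of~$N$, there are groups $g_0<g_1<\dots<g_r$ that yield one and the same encoding~$e$.

Let $\delta=\conn(x_1,\dots,x_k)$ be the current formula of the block $K_{g_0,e}$. By~\eqref{eq:pattern} we have $\rho(\delta)=\conn(a_1,\dots,a_k)$ with $e(a_i)=e(\rho(x_i))$. Hence
\[
\col(x_i)\in C_{g_0}(\rho(x_i))=C_{g_{k+1-i}}(a_i)\quad\text{for }1\leq i\leq k,
\]
and we may choose $y_i\in S$ with
\[
\gr(y_i)=g_{k+1-i},\qquad \rho(y_i)=a_i,\qquad \col(y_i)=\col(x_i).
\]
If $k=1$ then $\conn x_1\notin S$, so the same reasoning with the sets $C_g^{\conn}$ lets us also require $\conn y_1\notin S$.

\smallskip\noindent\emph{Advancing the block.}
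For $0\leq j\leq k$, let
\[
h_j:=\conn(x_1,\dots,x_j,y_{j+1},\dots,y_k).
\]
All these formulas are pending. This is known for $h_k=\delta$, and for $h_0$ when $k=1$. If $k\geq2$ and $j<k$, then $h_j$ has arguments from different groups, so it is not even in~$K$. Furthermore $h_0\notin\dom(\eta)$ by~(S3), since either $k=1$ or $\gr(y_1)>\gr(y_2)$. Thus (S2) gives
\[
\ell(h_0)=\conn(a_1,\dots,a_k)=\rho(\delta).
\]
On the other hand $\ell(h_k)\neq\rho(\delta)$, or else $(S\cup\{\delta\},\eta)$ would be a state. So there is $j<k$ with $\ell(h_j)=\rho(\delta)\neq\ell(h_{j+1})$.

Perform the update with $h:=h_j$ and $h':=h_{j+1}$. For a suitable link $c$ we have $h=c(y_{j+1})$ and $h'=c(x_{j+1})$. As $y_{j+1}$ and $x_{j+1}$ have the same colour, \eqref{eq:updateT} yields $(\ell')^{-1}(T)\in\cK$.

If $j+1=k$, then $\ell'(\delta)=\rho(\delta)$ and $(S\cup\{\delta\},\eta')$ is a state, against the maximality of~$|S|$. If $j+1<k$, then $k\geq2$, the first argument of $h'$ is $x_1\in K_{g_0,e}$, and its second argument has group at least~$g_0$. So $(S,\eta')$ is a state. It has the same current and pending formulas as $(S,\eta)$, every ready formula remains ready, and $h'$ has become ready. This also contradicts the choice of $(S,\eta)$.
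\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:key}]
Let $F_0\subseteq F_1\subseteq\cdots$ be finite sets closed under subformulas whose union is~$\Fm$. A good encoding of $F_{t+1}$ restricts to a good encoding of~$F_t$. By Lemma~\ref{lem:good} and K\H{o}nig's lemma, there is $v:\Fm\to V$ whose restriction to each $F_t$ is a good encoding. Let $\Mt$ have the values $v(\Fm)$, designate those in~$D$, and have the tables
\[
\conn_\Mt(z_1,\dots,z_k):=\{v(\conn(a_1,\dots,a_k)):a_i\in\Fm\text{ and }v(a_i)=z_i\text{ for all }i\}.
\]
These sets are non-empty, $v$ is a valuation over~$\Mt$, and $T_v=T$.

Let $w$ be any valuation over~$\Mt$ and let $K$ be finite. We may assume that $K$ is closed under subformulas. For each $\varphi\in K$ choose a formula $\rho(\varphi)$ with $v(\rho(\varphi))=w(\varphi)$. If $\varphi=\conn(\varphi_1,\dots,\varphi_k)$, the definition of the tables allows us to choose it of the form $\conn(a_1,\dots,a_k)$ with $v(a_i)=w(\varphi_i)$. For large~$t$, this is a pattern for the restriction of $v$ to~$F_t$. It is therefore realized, and $\rho^{-1}(T)=T_w\cap K$.
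\end{proof}

\subsection{When there is an implication or a disjunction}

Stability asks that colourability persist under repeated replacements. For the usual logics this is automatic.

\begin{proposition}\label{prop:imp}
Let $\cL$ be a logic over a constant-free signature, with an implication. If $\chi(\cL)\leq n$ then every relatively maximal theory is $n$-stable.
\end{proposition}
\begin{proof}
Let $\cK$ consist of the theories $\sigma^{-1}(T_0)$, for $\sigma$ a substitution and $T_0$ relatively maximal. This family is closed under inverse substitutions. Fix $T=\sigma^{-1}(T_0)$, with $T_0$ maximal omitting~$\varphi_0$. We must colour $G_\cK(T)$.

Split $P$ into infinite sets $P'$ and~$P''$, and let $\varphi\mapsto\varphi'$ and $\varphi\mapsto\varphi''$ be the renamings induced by bijections of $P$ onto them. Define a substitution by $\tau(p'):=\sigma(p)$ and $\tau(p''):=p$, and let $T_1:=\tau^{-1}(T_0)$. Let $\varphi\mapsto\varphi^*$ be the identity map, or a replacement $[\delta'\mapsto\varepsilon']$ of one compound formula over $P'$ by another. Put $U:=\{\varphi:\varphi^*\in T_1\}$. We claim that \emph{if $U$ is a theory then it is relatively maximal}.

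Since $\delta'$ contains some variable from $P'$ and none from~$P''$, we always have $(\varphi'')^*=\varphi''$ and $(\psi\to\varphi'')^*=\psi^*\to\varphi''$. By the first equation, $U$ includes $T_0''$ and omits~$\varphi_0''$. Given $\psi\notin U$, let $a:=(\psi^*)^\tau$, so that $a\notin T_0$. By the second equation, $((\psi\to a'')^*)^\tau=a\to a\in T_0$, so $\psi\to a''\in U$. From $T_0,a\der\varphi_0$ we get $T_0'',a''\der\varphi_0''$, and hence $U,\psi\der\varphi_0''$. This proves the claim.

In particular $T_1$ is relatively maximal, so $G_\cL(T_1)$ has an $n$-colouring~$\col$. Give each formula $\alpha$ the colour $\col(\alpha')$. If $\alpha$ and $\beta$ get the same colour and $c$ is a link, then $U:=(T_1)_{c(\beta)'\mapsto c(\alpha)'}$ is a theory, and so it is relatively maximal. Therefore $T_{c(\beta)\mapsto c(\alpha)}=\{\varphi:\varphi'\in U\}$ belongs to~$\cK$.
\end{proof}

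\begin{proposition}\label{prop:disj}
Let $\cL$ be a finitary logic with a disjunction. If $\chi(\cL)\leq n$, with $n\geq1$, then every relatively maximal theory is $2n$-stable.
\end{proposition}
\begin{proof}
Call a set $T$ \emph{prime} if $\varphi\vee\psi\in T$ holds exactly when $\varphi\in T$ or $\psi\in T$. The family $\cK$ of prime theories contains the relatively maximal ones and is closed under inverse substitutions. Let $T\in\cK$.

Consider a finite non-empty set of edges of $G_\cL(T)$. Each is witnessed by an inference that, after a replacement, has its premises in $T$ and its conclusion outside~$T$. The disjunction of these finitely many conclusions is outside~$T$, so some relatively maximal $T_0\supseteq T$ omits them all. The given edges are then edges of $G_\cL(T_0)$. Thus every finite subgraph of $G_\cL(T)$ is $n$-colourable and, by compactness, so is $G_\cL(T)$.

Refine such a colouring by recording also membership in~$T$. If $\alpha$ and $\beta$ have the same refined colour and $c$ is a link, then $U:=T_{c(\beta)\mapsto c(\alpha)}$ is a theory. It is prime at every disjunction other than~$c(\beta)$, because there the replacement commutes with~$\vee$. If $c(\beta)$ is a disjunction, it lies in $U$ exactly when some argument of $c(\alpha)$ lies in~$T$. This happens exactly when some argument of $c(\beta)$ lies in~$T$ or, equivalently, in~$U$. Hence $U\in\cK$.
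\end{proof}

Some hypothesis on the connectives is needed in these two propositions.

\begin{example}[Sparse axioms]\label{ex:sparse}
Let $s$ and $t$ be $1$-place connectives, and let $\cL$ be given by the axioms $t\,s^k\,t\,p$, for $k$ a power of~$4$, and no other rules. This logic is finitary and enjoys cancellation. It is not finitely-Nvalued. Indeed, in a finite Nmatrix the set of possible values of $s^k\,t\,p$ is ultimately periodic in~$k$, and it determines whether $t\,s^k\,t\,p$ is a theorem.

Nevertheless $\chi(\cL)\leq5$. A relatively maximal theory is the complement of a single non-theorem~$\varphi$. An edge between $\alpha$ and $\beta$ requires, up to symmetry, a non-empty word $w$ of connectives such that $\varphi=w\alpha$ and $w\beta$ is a theorem. So we may assume that $\varphi=t\,s^m\gamma$, where $\gamma$ does not begin with~$s$. As $w$ cannot begin with $t\,s^m\,t$, every edge has an endpoint among the formulas $\alpha_i:=s^i\gamma$, for $0\leq i\leq m$. Use one colour for all the other formulas. If $\alpha_i$ and $\alpha_j$ are adjacent then one of $m\pm|i-j|$ is a power of~$4$. Within each of the ranges $i\leq m/2$ and $i>m/2$ this can happen for at most one value of $|i-j|$, because $[m/2,3m/2]$ contains at most one power of~$4$. Two colours thus suffice for each range.\exend
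\end{example}

\subsection{Boolean connectives}

For classical fragments, Prop.~\ref{prop:nec} can be strengthened to a full replacement property. We begin with a variant of a lemma from~\cite{CMM}.

\begin{lemma}\label{lem:iota}
If the Boolean connective $\conn$ does not denote a constant function, then some compound formula $\iota(p)$, built from $\conn$ and $p$ alone, is classically equivalent to~$p$.
\end{lemma}
\begin{proof}
Let $\gamma(p):=\conn(p,\dots,p)$. If $\gamma$ denotes identity or negation, take $\gamma(\gamma(p))$. Otherwise $\gamma$ has a constant value~$b$. Choose a tuple of bits on which $\conn$ returns $1-b$. Apply $\conn$ to $\gamma(p)$ in the places where that tuple has~$b$, and to $p$ in the other places. The result has value $b$ when $p=b$, and value $1-b$ when $p=1-b$.
\end{proof}

\begin{proposition}\label{prop:bool}
Let $\Sigma_1$ be a signature of Boolean connectives, one of which depends on at least two arguments. Let $\Mt$ be sound for a logic extending~$\cB_{\Sigma_1}$, possibly over a larger signature, and let $v$ be a valuation with $v(\alpha)=v(\beta)$. Then, for every $\Sigma_1$-formula $\xi(p,\bar q)$ and all formulas~$\bar\gamma$, $v$ satisfies $\xi(\alpha,\bar\gamma)$ if and only if it satisfies $\xi(\beta,\bar\gamma)$.
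\end{proposition}
\begin{proof}
Changing one occurrence at a time, we may assume that $p$ occurs exactly once in $\xi$ and that $\xi\neq p$. Let $c(p)$ be the subformula of $\xi$ that has $p$ as an argument. Enlarging~$\bar\gamma$, we may assume that its other arguments are among the variables~$\bar q$. Composing $v$ with a substitution, we may also assume that $\alpha,\beta,\bar\gamma$ are distinct variables. We omit $\bar\gamma$ from the notation.

Build $\iota$ as in Lemma~\ref{lem:iota} from a connective that depends on at least two arguments. In $\xi(\iota(\beta))$, each occurrence of $\beta$ is an argument of a subformula with at least two arguments, all of them containing~$\beta$. So $c(\beta)$ does not occur there. The replacement $[c(\beta)\mapsto c(\alpha)]$ therefore fixes $\xi(\iota(\beta))$, while it turns $\xi(\beta)$ into~$\xi(\alpha)$.

The formulas $\xi(\beta)$ and $\xi(\iota(\beta))$ are interderivable. Applying soundness to the valuation $v'$ of Prop.~\ref{prop:nec}, we see that $v$ satisfies $\xi(\alpha)$ exactly when it satisfies $\xi(\iota(\beta))$. Applying it to~$v$, the latter holds exactly when $v$ satisfies~$\xi(\beta)$.
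\end{proof}

\section{Assembling the pieces}\label{sec:main}

\subsection{Characterizing finite-Nvaluedness}

\begin{theorem}\label{thm:main}
Let $\cL$ be a logic over a finite constant-free signature.
\begin{itemize}
\item[$\mathbf{(a)}$] $\cL$ is finitely-Nvalued if and only if it is finitary, enjoys cancellation and, for some~$n$, all its relatively maximal theories are $n$-stable.
\item[$\mathbf{(b)}$] If $\cL$ has an implication or a disjunction, then it is finitely-Nvalued if and only if it is finitary, enjoys cancellation, and $\chi(\cL)$ is finite.
\end{itemize}
\end{theorem}
\begin{proof}
If an Nmatrix with $n$ values characterizes~$\cL$, then $\cL$ is finitary. By Lemma~\ref{lem:easy} and Prop.~\ref{prop:nec}, it enjoys cancellation and its relatively maximal theories are $n$-stable. In particular $\chi(\cL)\leq n$.

Conversely, assume the conditions in~$\mathbf{(a)}$. By Prop.~\ref{prop:key}, each relatively maximal theory belongs to $\cK_\Mt$ for some sound Nmatrix $\Mt$ with at most $2^{1+n(u+1)}$ values. Up to isomorphism there are finitely many such Nmatrices. By Lindenbaum's lemma, every invalid inference is refuted in one of them, so Lemma~\ref{lem:single} applies. Finally, the conditions in~$\mathbf{(b)}$ imply those in~$\mathbf{(a)}$, by Prop.~\ref{prop:imp} and Prop.~\ref{prop:disj}.
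\end{proof}

A \emph{multiple-conclusion logic}~\cite{SS78} is a relation $\mder$ between sets of formulas that is determined by a family~$\cK$ closed under inverse substitutions: $\Gamma\mder\Delta$ holds when no $T\in\cK$ includes $\Gamma$ and is disjoint from~$\Delta$. The family is recovered as $\cK_\mder=\{T:T\not\mder\Fm\setminus T\}$, and we assume it non-empty. An Nmatrix $\Mt$ characterizes $\mder$ when $\cK_\Mt=\cK_\mder$. The logic is \emph{finitary} if each valid pair $(\Gamma,\Delta)$ has a finite valid subpair. It enjoys \emph{cancellation} if the componentwise union of two finite invalid pairs that share no variables is invalid.

\begin{theorem}\label{thm:multi}
A multiple-conclusion logic $\mder$ over a finite constant-free signature is characterized by a finite Nmatrix if and only if it is finitary, enjoys cancellation, and the graphs $G_{\cK_\mder}(T)$, for $T\in\cK_\mder$, have bounded chromatic number.
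\end{theorem}
\begin{proof}
Necessity follows as before, from Prop.~\ref{prop:nec} and the gluing of valuations. For sufficiency, the colouring condition says that $\cK_\mder$ is $n$-stable for some~$n$. As $\mder$ is finitary, a set that agrees on each finite set with some member of $\cK_\mder$ is itself in~$\cK_\mder$. So Prop.~\ref{prop:key} gives finite Nmatrices $\Mt_1,\dots,\Mt_s$ with $\cK_\mder=\bigcup_i\cK_{\Mt_i}$. If none of them characterized~$\mder$, each would validate some finite pair that is invalid in~$\mder$. After these pairs are renamed apart, their union is valid in every~$\Mt_i$, hence in~$\mder$. This contradicts cancellation.
\end{proof}

A pigeonhole argument typically exhibits many formulas that must take pairwise different values, which in our terms suggests a large clique. However, the chromatic number in Thm.~\ref{thm:multi} cannot be replaced by the clique number.

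\begin{example}[Cliques are not enough]\label{ex:clique}
Let $s$ be the only connective, of arity~$1$. A set $T$ assigns to each variable $p$ the infinite binary word that records which formulas $s^ip$ lie in~$T$. Let $\cK$ consist of the sets none of whose words has a factor $1\,0^k\,1\,0^k\,1$ with $k\geq0$. It determines a finitary multiple-conclusion logic with cancellation. Passing from $T$ to $T_{s\beta\mapsto s\alpha}$ keeps the word of $\beta$ up to the position of~$\beta$, and continues it with the letters that follow the position of~$\alpha$.

Let $a_1<a_2$ be the distances from a position to the last two $1$'s at or before it, and let $b_1<b_2$ be the distances to the first two $1$'s after it, where these exist. A forbidden factor arises exactly when
\[
a_2(\beta)-2a_1(\beta)=b_1(\alpha)\qquad\text{or}\qquad a_1(\beta)=b_2(\alpha)-2b_1(\alpha).
\]
Each condition has the form $f(\beta)=g(\alpha)$, for partial functions that never agree at the same formula. On a clique all of whose edges come from one condition, $f$ is thus injective. Such a clique has no more edges than vertices, so it has at most $3$ vertices. By Ramsey's theorem, the cliques of the graphs $G_\cK(T)$ have bounded size.

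Now choose $T\in\cK$ so that, for all $1\leq i<j$, some word has exactly three~$1$'s, at successive distances $i$ and~$j$. Let $\alpha_{ij}$ be the formula at the middle one. Then $\alpha_{ij}$ and $\alpha_{jk}$ are adjacent whenever $i<j<k$. By Ramsey's theorem again, $G_\cK(T)$ has no finite colouring, so the logic has no finite Nmatrix.\exend
\end{example}

We turn to signatures with constants, where finitely-Nvalued logics need not enjoy cancellation~\cite{CMM}. Let $\Sigma^\circ$ result from $\Sigma$ by making each constant $\kappa$ a $1$-place connective. Reserve a distinct variable $r_\kappa$ for each~$\kappa$, and let $\varphi^\circ$ result from $\varphi$ by writing $\kappa(r_\kappa)$ for~$\kappa$. Call an inference \emph{plain} if it has finitely many premises and no reserved variables. Let $\cL^\circ$ be the finitary logic over $\Sigma^\circ$ axiomatized by the rules $\Gamma^\circ/\varphi^\circ$, for all plain inferences $\Gamma\der\varphi$ valid in~$\cL$.

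\begin{theorem}\label{thm:const}
A logic $\cL$ over an arbitrary finite signature is finitely-Nvalued if and only if it is finitary and, for some~$n$, there is an $n$-stable theory $T$ of $\cL^\circ$ with the following property: for every plain inference with $\Gamma\not\der\varphi$, some $\sigma^{-1}(T)$ includes $\Gamma^\circ$ and omits~$\varphi^\circ$.
\end{theorem}
\begin{proof}
Given an Nmatrix $\Mt'$ over~$\Sigma^\circ$, define its \emph{projection} $\Mt$ over $\Sigma$ by $\kappa_\Mt:=\bigcup_z\kappa_{\Mt'}(z)$, leaving all else unchanged. A plain inference $\Gamma/\varphi$ is refuted in $\Mt$ exactly when $\Gamma^\circ/\varphi^\circ$ is refuted in~$\Mt'$. Indeed, a valuation $w$ over $\Mt'$ gives the valuation $\psi\mapsto w(\psi^\circ)$ over~$\Mt$. In the other direction, given $v$ over~$\Mt$, put $w(\psi^\circ):=v(\psi)$ for $\psi\in\sub(\Gamma\cup\{\varphi\})$, and choose $w(r_\kappa)$ so that $v(\kappa)\in\kappa_{\Mt'}(w(r_\kappa))$.

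Suppose that $\Mt$ has $n$ values and characterizes~$\cL$. It is the projection of the Nmatrix $\Mt'$ with $\kappa_{\Mt'}(z):=\kappa_\Mt$ for all~$z$, and $\Mt'$ is thus sound for~$\cL^\circ$. The translations of the countably many invalid plain inferences can be renamed apart. As $\Sigma^\circ$ is constant-free, a single valuation $w$ over $\Mt'$ then refutes them all. By Prop.~\ref{prop:nec}, $T:=T_w$ is as required.

Conversely, given~$T$, Prop.~\ref{prop:key} yields a finite $\Mt'$, sound for~$\cL^\circ$, with $T\in\cK_{\Mt'}$. The projection of $\Mt'$ validates the same plain inferences as~$\cL$. Every inference with finitely many premises is a renaming of a plain one, and both logics are finitary, so they coincide.
\end{proof}

\subsection{Classifying the Boolean combinations}

The premise sets in the next proof are modelled on those used for particular combinations in~\cite{charfib,CMM}.

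\begin{theorem}\label{thm:fib}
Let $\Sigma_1$ and $\Sigma_2$ be disjoint finite signatures of Boolean connectives. Then $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}$ is finitely-Nvalued if and only if:
\begin{itemize}
\item[$\mathbf{(a)}$] for some $i\in\{1,2\}$, every connective in $\Sigma_i$ is top-like or $0$-place, \underline{or}
\item[$\mathbf{(b)}$] both $\Sigma_1$ and $\Sigma_2$ are tame.
\end{itemize}
In case $\mathbf{(b)}$, five values suffice.
\end{theorem}
\begin{proof}
Assume $\mathbf{(a)}$ with $i=2$. We extend the construction given in~\cite{CMM} for one and for two bottoms. Let $\bot_1,\dots,\bot_s$ be the constants of $\Sigma_2$ that denote~$0$. The logic $\cB_{\Sigma_2}$ is axiomatized by the rules $\bot_j/p$ and by an axiom $\conn(p_1,\dots,p_k)$ for each top-like~$\conn$. On $\{0,1\}^{s+1}$ designate $(1,\dots,1)$ and interpret $\Sigma_1$ componentwise. Let the top-like connectives of $\Sigma_2$ return the designated value, and let each $\bot_j$ take any undesignated value. This Nmatrix is sound. A theory $T$ omitting $\varphi$ omits each $\bot_j$ too, and is a theory of $\cB_{\Sigma_1}$ when the $\Sigma_2$-headed formulas are read as variables. Under that reading there are $s+1$ Boolean valuations that satisfy $T$ and refute $\varphi,\bot_1,\dots,\bot_s$, respectively. Together they form a valuation over our Nmatrix that satisfies $T$ and refutes~$\varphi$.

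Assume $\mathbf{(b)}$. It suffices to find, for each tame~$\Sigma$, a saturated matrix for $\cB_\Sigma$ with one designated value and at most two undesignated ones, and to take the strict product. Let $T$ be a non-trivial, hence satisfiable, theory of~$\cB_\Sigma$. If $\Sigma$ is conjunctive, every formula is equivalent to a constant or to a conjunction of variables. Then $T=T_v$ for the Boolean valuation that satisfies exactly the variables in~$T$. If $\Sigma$ is essentially unary, take the square of the Boolean matrix and identify $(0,1)$ and $(1,0)$ into one value~$\frac12$. This is a quotient by a congruence that respects designation, so the logic is unchanged. Give $p$ the value $(1,1)$, $(0,0)$ or $\frac12$ according as $T$ classically entails $p$, $\neg p$ or neither. Every formula reduces to a constant, a variable or a negated variable, so again $T=T_v$.

Conversely, suppose that $\mathbf{(a)}$ and $\mathbf{(b)}$ both fail. Up to symmetry, $\Sigma_1$ is not tame and $\Sigma_2$ has a connective of positive arity that is not top-like. From that connective we obtain a compound formula $\theta(p)$ that is either \emph{bottom-like}, meaning $\theta(p)\der q$, or, by Lemma~\ref{lem:iota}, \emph{affirmative}, meaning interderivable with~$p$. Take $\mu$ over $\Sigma_1$ as in~(P), and write $\varphi\circ\psi$ for $\mu(\varphi,\psi,r)$.

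Suppose that $\Mt$ characterizes the fibring and has fewer than $m$ values. Let $\Bt_m$ be the strict product of the $m$-th power of the Boolean matrix for $\Sigma_1$ with the Boolean matrix for~$\Sigma_2$. It is sound for the fibring. Its values may be identified with the subsets of~$[m]$, with $[m]$ designated. The connectives of $\Sigma_1$ act pointwise, while those of $\Sigma_2$ only determine whether the result is designated. Since $\theta(p)$ is compound and is false when $p$ is, the formulas $p$ and $\theta(p)$ can be given any two proper subsets of $[m]$ as values, independently for different variables~$p$. In each of two cases we exhibit an inference $\Gamma/\varphi$ that is refuted in $\Bt_m$ but valid in~$\Mt$, which is a contradiction. All the displayed variables are distinct, and $1\leq i<j\leq m$ whenever both indices appear.

\smallskip\noindent\emph{Case 1: $\circ$ denotes $\vee$ when $r=1$.}
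Let $\Gamma$ consist of $r$ and the formulas $\alpha_i\circ\alpha_j$, where:
\begin{itemize}\setlength\itemsep{0pt}
\item[---] if $\theta$ is bottom-like, $\alpha_i:=\theta(p_i)$ and $\varphi:=q$;
\item[---] if $\theta$ is affirmative, $\alpha_i:=p_i$ and $\varphi:=\theta(p_1)\circ(\theta(p_2)\circ(\cdots\circ\theta(p_m)))$.
\end{itemize}
To refute this in~$\Bt_m$, send $r$ to $[m]$ and $\alpha_i$ to $[m]\setminus\{i\}$, and send $q$, respectively each $\theta(p_i)$, to~$\varnothing$. A valuation over $\Mt$ that satisfies $\Gamma$ gives the same value to some $\alpha_i$ and~$\alpha_j$. By Prop.~\ref{prop:bool} it satisfies $\alpha_i\circ\alpha_i$. As it satisfies~$r$, it also satisfies~$\alpha_i$, and hence~$\varphi$.

\smallskip\noindent\emph{Case 2: $\circ$ denotes $\leftrightarrow$ when $r=1$.}
Let $\varphi:=q$, and let $\Gamma$ contain $r$ and the formulas $(p_i\circ p_j)\circ\alpha_{ij}$, where:
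\begin{itemize}\setlength\itemsep{0pt}
\item[---] if $\theta$ is bottom-like, $\alpha_{ij}:=\theta(p_{ij})$ and $\Gamma$ contains nothing else;
\item[---] if $\theta$ is affirmative, $\alpha_{ij}:=p_{ij}$ and $\Gamma$ also contains each $\theta(p_{ij})\circ q$.
\end{itemize}
To refute this in~$\Bt_m$, send $r$ to~$[m]$, $p_i$ to $\{i\}$, $\alpha_{ij}$ to $[m]\setminus\{i,j\}$ and $q$ to~$\varnothing$. In the affirmative case send each $\theta(p_{ij})$ to $\varnothing$ as well. A valuation over $\Mt$ that satisfies $\Gamma$ gives the same value to some $p_i$ and~$p_j$. By Prop.~\ref{prop:bool} it satisfies $(p_i\circ p_i)\circ\alpha_{ij}$, hence~$\alpha_{ij}$, and hence~$q$.
\end{proof}

It remains to see where non-determinism is really needed.

\begin{corollary}\label{cor:det}
For $\Sigma_1,\Sigma_2$ as above, $\cB_{\Sigma_1}\bullet\cB_{\Sigma_2}$ is finitely-valued if and only if, up to exchanging the two signatures:
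\begin{itemize}\setlength\itemsep{0pt}
\item[$\mathbf{(i)}$] both are conjunctive, \underline{or}
\item[$\mathbf{(ii)}$] all connectives of $\Sigma_2$ are top-like, \underline{or}
\item[$\mathbf{(iii)}$] the only non-top-like connective of $\Sigma_2$ is a constant~$\bot$, and the connectives of $\Sigma_1$ are all truth-preserving or all monotone.
\end{itemize}
\end{corollary}
\begin{proof}
Sufficiency is known from~\cite{CMM}, except in the monotone case, and also follows from the previous proof. Under $\mathbf{(i)}$ or $\mathbf{(ii)}$ the Nmatrices built there are deterministic. Under $\mathbf{(iii)}$, fix the value $(1,0)$ for $\bot$ in the four-valued Nmatrix. Reading $\Sigma_2$-headed formulas as variables, a theory omitting $\varphi$ is satisfied by a Boolean valuation with $\bot=0$, and also by the one that gives every variable, including~$\bot$, the value~$1$. A Boolean valuation that satisfies the theory and refutes $\varphi$ can take the place of one of these two, which gives the required pair.

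Conversely, let the logic be finitely-valued and suppose that $\mathbf{(i)}$--$\mathbf{(iii)}$ fail. If case~$\mathbf{(a)}$ of Thm.~\ref{thm:fib} does not apply, then case~$\mathbf{(b)}$ does. So one signature, say~$\Sigma_1$, expresses negation, and the other provides a formula $\theta$ as above. For $k\neq l$, the formulas $\neg\theta^k(p)$ and $\neg\theta^l(p)$ are separated in $\Bt_2$ by sending $\theta^k(p)$ to $\varnothing$ and $\theta^l(p)$ to~$\{1\}$. But a finite matrix admits only finitely many inequivalent formulas in one variable.

So case~$\mathbf{(a)}$ applies, say to~$\Sigma_2$, with $s\geq1$ bottoms, and $\Sigma_1$ is not conjunctive. We claim that some formula $\xi(r)$, built with $\Sigma_1$ from $r$ and the bottoms, denotes $\neg\bot_1$, $\bot_1\vee\bot_2$ or $\bot_1\leftrightarrow\bot_2$ when $r=1$ and the bottoms are read as variables. If $s\geq2$, this holds because $\Sigma_1$ expresses negation or satisfies~(P). If $s=1$, a connective that is not truth-preserving produces $0$ from~$r$, and a non-monotone connective then produces negation. Now $r,\xi(r),q\der\xi(q)$. On the other hand, the Nmatrix for case~$\mathbf{(a)}$ shows that $\{r,\xi(r)\}$ is non-trivial and that $q\not\der\xi(q)$. So cancellation fails, against Lemma~\ref{lem:easy}.
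\end{proof}

\subsection{Taking stock}

For matrices, finiteness of the semantics amounts to cancellation, local tabularity and finite determinedness~\cite{finval}. Under the hypotheses of Thm.~\ref{thm:main}$\mathbf{(b)}$, passing to Nmatrices keeps cancellation and trades the other two conditions for finitariness and a finite chromatic number. Ex.~\ref{ex:imp} shows that this number generalizes the size of a Lindenbaum--Tarski algebra. Ex.~\ref{ex:sparse} shows why arbitrary Tarskian logics call for the stronger notion of stability, and Thm.~\ref{thm:multi} shows that the need for it disappears once multiple conclusions are allowed.

The classical combinations that are finitely-Nvalued but not finitely-valued are exactly those that satisfy a condition of Thm.~\ref{thm:fib} and none of Cor.~\ref{cor:det}. Negation with conjunction is one of them, and so are two copies of negation. In contrast, disjunction, implication and bi-implication each lose finite-Nvaluedness when fibred with any Boolean connective of positive arity that is not top-like. Some of the negative examples in~\cite{CMM} were derived from the assertion that finitely-Nvalued logics are finitely determined, to which \cite[Rem.~2.5]{CMR} gives a counterexample. Thm.~\ref{thm:fib} confirms their conclusions without that assertion.

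\section{What remains open}\label{sec:open}

\noindent
Prop.~\ref{prop:key} turns $n$ colours into exponentially many truth-values, and Lemma~\ref{lem:single} may enlarge the Nmatrix further. We do not know the true relation between $\chi(\cL)$ and the size of the smallest characteristic Nmatrix. The proof of Prop.~\ref{prop:imp} uses the fact that the implication is primitive, and it would be interesting to know whether Thm.~\ref{thm:main}$\mathbf{(b)}$ extends to all protoalgebraic logics without constants. Infinite signatures are not covered by our counting arguments.

Our criteria are not algorithms. Still, a set is a theory exactly when it is closed under the rules of a given calculus, so every edge of a discernibility graph is witnessed by a single instance of a single rule. One may therefore hope to decide finite-Nvaluedness for suitable classes of analytic calculi. Finally, the characterization makes no use of Post's lattice, so it offers a way to study the fibrings of arbitrary finitely-valued logics.

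\begin{thebibliography}{99}

\bibitem{Avron07}
A.~Avron.
Non-deterministic semantics for logics with a consistency operator.
\emph{International Journal of Approximate Reasoning}, 45(2):271--287, 2007.

\bibitem{AL}
A.~Avron and I.~Lev.
Non-deterministic multiple-valued structures.
\emph{Journal of Logic and Computation}, 15(3):241--261, 2005.

\bibitem{AZ}
A.~Avron and A.~Zamansky.
Non-deterministic semantics for logical systems.
In \emph{Handbook of Philosophical Logic}, volume~16. Springer, 2011.

\bibitem{CFM}
C.~Caleiro, P.~Filipe, and S.~Marcelino.
Equivalence of finite non-deterministic logical matrices is undecidable.
arXiv:2412.14057, 2024.

\bibitem{modular}
C.~Caleiro and S.~Marcelino.
Modular many-valued semantics for combined logics.
\emph{The Journal of Symbolic Logic}, doi:10.1017/jsl.2023.22, 2023.

\bibitem{CMM}
C.~Caleiro, S.~Marcelino, and J.~Marcos.
Combining fragments of classical logic: When are interaction principles needed?
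arXiv:1810.05879, 2018.

\bibitem{finval}
C.~Caleiro, S.~Marcelino, and U.~Rivieccio.
Characterizing finite-valuedness.
\emph{Fuzzy Sets and Systems}, 345:113--125, 2018.

\bibitem{CMR}
C.~Caleiro, S.~Marcelino, and U.~Rivieccio.
Some more theorems on structural entailment relations and non-deterministic semantics.
arXiv:2310.02952, 2023.

\bibitem{Dug}
J.~Dugundji.
Note on a property of matrices for Lewis and Langford's calculi of propositions.
\emph{The Journal of Symbolic Logic}, 5(4):150--151, 1940.

\bibitem{HE}
C.~C. Harner and R.~C. Entringer.
Arc colorings of digraphs.
\emph{Journal of Combinatorial Theory, Series B}, 13:219--225, 1972.

\bibitem{LS}
J.~{\L}o\'s and R.~Suszko.
Remarks on sentential logics.
\emph{Indagationes Mathematicae}, 20:177--183, 1958.

\bibitem{disjoint}
S.~Marcelino and C.~Caleiro.
Disjoint fibring of non-deterministic matrices.
In \emph{WoLLIC 2017}, volume 10388 of \emph{LNCS}. Springer, 2017.

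\bibitem{charfib}
S.~Marcelino and C.~Caleiro.
On the characterization of fibred logics, with applications to conservativity and finite-valuedness.
\emph{Journal of Logic and Computation}, 27(7), 2017.

\bibitem{Post}
E.~L. Post.
\emph{The Two-Valued Iterative Systems of Mathematical Logic}.
Princeton University Press, 1941.

\bibitem{SS71}
D.~J. Shoesmith and T.~J. Smiley.
Deducibility and many-valuedness.
\emph{The Journal of Symbolic Logic}, 36(4):610--622, 1971.

\bibitem{SS78}
D.~J. Shoesmith and T.~J. Smiley.
\emph{Multiple-Conclusion Logic}.
Cambridge University Press, 1978.

\bibitem{Woj}
R.~W\'ojcicki.
Note on deducibility and many-valuedness.
\emph{The Journal of Symbolic Logic}, 39(3):563--566, 1974.

\end{thebibliography}

\end{document}
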